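# Toral pavings and normal forms for smooth models of quiver moduli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Engel and Reineke decomposed their smooth models of quiver moduli into cells when the stability is trivial. We show that for every quiver, dimension vector, stability and framing, the smooth model is paved by varieties $\mathbb G_m^a\times\mathbb A^b$. This gives normal forms for all stable framed representations. We obtain pavings by affine spaces for a class that includes all GIT quotients of point configurations in projective space without strictly semistable points. We deduce that the class of every coprime quiver moduli space is a polynomial in $\mathbb L$ in the unlocalized Grothendieck ring. For acyclic quivers, it follows that the quantum cohomology is generically semisimple.

## 1. Introduction

We work over $\mathbb C$. Let $Q$ be a finite quiver, $d$ a dimension vector, and $\Theta$ a stability with $\Theta(d)=0$. A representation of dimension vector $d$ is *semistable* if $\Theta(\underline{\dim}\, S)\le 0$ for all subrepresentations $S$. We call $d$ *coprime* if $\Theta(e)\neq0$ for $0<e<d$. In that case the stable representations have a smooth fine moduli space $M_d^\Theta(Q)$, which is projective if $Q$ is acyclic [Ki].

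For arbitrary $d$ and a framing vector $n\ne0$, the *smooth model* $M_{d,n}^\Theta(Q)$ of [ER] parametrizes semistable representations $M$ with $n_i$ vectors in each $M_i$, not all contained in a proper subrepresentation on which $\Theta$ vanishes. It is the coprime moduli space of a quiver with one additional vertex, of dimension one.

### Previous results

Reineke [R2] conjectured that coprime moduli spaces, and in particular smooth models, decompose into affine spaces. He proposed decompositions into tori as a variant. Either kind of decomposition yields normal forms, and so solves the stable part of a wild classification problem.

- For $\Theta=0$, smooth models have affine pavings [ER, §7].
- Torus actions give cells attached to isolated fixed points (Weist [We], Kinser–Weist [KW], Boos–Franzen [BF]). These actions are trivial when $Q$ is a tree. The general problem is recorded as open in [BF].
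- Coprime moduli spaces are rational (Schofield [Sc]). Their classes are known in a *localization* of the Grothendieck ring, by the Harder–Narasimhan recursion [R1].

### New results

A *stratification* is a finite partition $X=X_1\sqcup\dots\sqcup X_r$ in which every union $X_1\cup\dots\cup X_k$ is closed. A *cell* is a variety $\mathbb G_m^a\times\mathbb A^b$. A *toral paving* is a stratification by cells, and an *affine paving* is a stratification by affine spaces. Every toral paving refines to a stratification by tori.

**Theorem A.** *If $d$ is coprime and $d_i=1$ for some $i$, then $M^\Theta_d(Q)$ has a toral paving. In particular, every smooth model $M_{d,n}^\Theta(Q)$ has a toral paving.*

Vector bundles on cells are trivial. Hence there are finitely many tuples of matrices, over rings $\mathbb C[x_1^{\pm1},\dots,x_a^{\pm1},y_1,\dots,y_b]$, such that every stable framed representation of the given dimension is isomorphic to exactly one specialization of exactly one tuple.

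**Theorem B.** *Suppose that*
$$\sum_{j\sim i}(d_j-1)\le1\qquad\text{for every vertex }i\text{ with }d_i\ge3. \tag{$*$}$$
*The sum is over the vertices $j$ with $d_j>0$ that are joined to $i$ by an arrow, including $i$ itself if it has a loop. Then all smooth models $M_{d,n}^\Theta(Q)$ have affine pavings. So does $M_d^\Theta(Q)$ if $d$ is coprime.*

This proves Reineke's conjecture for all quivers when all $d_i\le2$, for Kronecker quivers in dimensions $(2,r)$, and for configurations of any number of weighted points in any projective space. In particular, every quotient $(\mathbb P^s)^r/\!/\mathrm{SL}_{s+1}$ without strictly semistable points has an affine paving, since its weights can be perturbed to coprime ones.

**Corollary C.**

1. *Every smooth model is piecewise isomorphic to a disjoint union of affine spaces.*
2. *For all $Q,d,\Theta$, the semistable locus $R_d^{\rm sst}(Q)$ in the space of representations has a toral paving.*
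3. *For every coprime $d$, the class of $M_d^\Theta(Q)$ in $K_0(\mathrm{Var}_{\mathbb C})$ lies in $\mathbb Z[\mathbb L]$, where $\mathbb L=[\mathbb A^1]$.*
4. *For acyclic $Q$ and every coprime $d$, the big quantum cohomology of $M_d^\Theta(Q)$ is generically semisimple.*

Part 4 uses the decomposition theorems of [Ir, IK, KKPY].

We do not prove the affine paving conjecture in general. Also, if $d$ is coprime with no entry equal to one, Theorem A paves projective bundles over $M_d^\Theta(Q)$ but not the space itself.

### Method

We put weighted flags at the vertices and transfer weight along one arrow. This makes stability steadily more restrictive, so each representation has a well-defined time at which it ceases to be stable. At that time we rebuild it, one cyclic subquotient after another, from smaller moduli spaces.

The rebuilding adapts the spanning forests of [ER]. The shape of the cells and the deformation of flags are inspired by Deodhar's decomposition [De], by folded galleries [GL], and by Mellit's decomposition of character varieties [Me].

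## 2. Preliminaries

Varieties are reduced, but may be reducible or empty. Over a reduced base, kernels, images, sums and intersections of constant rank are subbundles. The linear algebra constructions below therefore work in families once the relevant dimensions are fixed. We use three facts.

**(P1)** Stratifications can be pulled back, multiplied, and refined stratum by stratum. The level sets of a semicontinuous function with finitely many values form a stratification.

**(P2)** Vector bundles on a cell are trivial [Sw]. Since cells are affine, flags of subbundles and torsors under vector bundles are trivial too.

**(P3)** The variety of injective maps $\mathbb C^r\to\mathbb C^s$ has a toral paving, also when the first column is prescribed. Indeed, over a cell of choices for the first $k$ columns, the next column ranges over $\mathbb A^s\setminus\mathbb A^k$, by (P2).

### Filtered representations

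A *type* is a finite set of *blocks*. Each block $b$ has a vertex, a weight $\lambda_b\in\mathbb R$, and a multiplicity $m_b\ge0$. Blocks at the same vertex have distinct weights. For an integer vector $e=(e_b)$, put
$$\deg e=\sum\lambda_be_b,\qquad |e|=\sum e_b .$$

A *filtered representation* of this type is a representation $M$ with a decreasing $\mathbb R$-filtration $M_i^{\ge x}$ at each vertex, whose graded pieces are spaces $\operatorname{gr}_bM$ of weight $\lambda_b$ and dimension $m_b$. The arrows need not respect the filtrations, but morphisms must. Subrepresentations and quotients carry the induced filtrations. The degree of a filtered representation is the degree of its multiplicity vector.

We call $M$ *semistable* if $\deg M=0$ and $\deg S\le0$ for all subrepresentations $S$. Those of degree zero are then called *tight*. A nonzero semistable $M$ is *stable* if only $0$ and $M$ are tight.

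A type is *coprime* if $\deg m=0$ and $\deg e\ne0$ for $0<e<m$. It is *marked* if a block $b_0$ of multiplicity one is specified. A marked representation comes with a nonzero vector $v\in\operatorname{gr}_{b_0}M$.

**Lemma 2.1.** *Semistable filtered representations form an abelian category, closed under extensions. Subobjects are the tight subrepresentations, and each $\operatorname{gr}_b$ is exact. The marked stable representations of a marked coprime type have a fine moduli space $\mathcal M$.*

*Proof.* Replace a vertex with weights $\lambda_1>\dots>\lambda_r$ by a chain $F_1\to\dots\to F_r$, with the original arrows attached to $F_r$. Give $F_k$ the weight $\lambda_k-\lambda_{k+1}>0$ for $k<r$, and give $F_r$ the weight $\lambda_r$.

In a semistable representation of the enlarged quiver, the maps in the chains are injective, because a kernel would be a subrepresentation of positive weight. A subrepresentation has weight at most the degree of its underlying subrepresentation of $Q$, with equality exactly when it carries the induced flags. The claims now follow from [Ki]. For the last one, note that only finitely many signs matter, so the weights may be taken rational, and that the mark removes the scalar automorphisms. ∎

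Let $X$ be semistable and $0\ne\ell\in\operatorname{gr}_bX$. By exactness there is a smallest tight subrepresentation $\langle\ell\rangle$ whose graded piece contains $\ell$. We call $(X,\ell)$ *cyclic* if $\langle\ell\rangle=X$. In that case:
$$\text{a morphism } f \text{ from } X \text{ to a semistable object is zero if }(\operatorname{gr}_bf)(\ell)=0. \tag{2.1}$$

**Lemma 2.2.**

(a) *Cyclic pairs of a fixed type are the marked stable representations of a marked coprime type, obtained by refining the flag by the line $\mathbb C\ell$.*

(b) *Let $N$ be a family of semistable filtered representations over $T$, and let $\ell$ be a nowhere vanishing section of $\operatorname{gr}_bN$. The multiplicity vector of $\langle\ell\rangle$ stratifies $T$, and $\langle\ell\rangle$ is a subfamily over each stratum.*

*Proof.* (a) Give the new block $\mathbb C\ell$ the weight $\lambda_b+\epsilon$, and then subtract $\epsilon/|m|$ from all weights. The degree of a vector $0<e<m$ changes by $\epsilon(\chi-|e|/|m|)$, where $\chi\in\{0,1\}$ is its entry in the new block. This is positive if $\chi=1$ and negative otherwise. For small $\epsilon>0$ the new type is therefore coprime, and stability means that $X$ is semistable and $(X,\ell)$ is cyclic.

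(b) For $\deg e=0$, let $H_e\to T$ be the projective scheme of tight subrepresentations $S$ with multiplicities $e$ and $\ell\in\operatorname{gr}_bS$. It is closed in a relative quiver Grassmannian for the enlarged quiver.

Remove from $T$ the closed images of the $H_{e'}$ with $|e'|<|e|$. Each nonempty fibre of $H_e$ is then the single point $S=\langle\ell\rangle$. Its tangent space consists of the morphisms $S\to N/S$ that kill $\ell$, and vanishes by (2.1). So $H_e\to T$ is now proper, injective and unramified, hence a closed immersion. ∎

For an arrow $a:i\to j$, the *pivot strata* of $\mathcal M$ are the loci on which all the numbers
$$\dim a(M_i^{\ge x}),\qquad \dim(\operatorname{im}a+M_j^{\ge x})$$
are fixed. Equivalently, we fix the graded dimensions of $\ker a$ and $\operatorname{im}a$.

**Proposition 2.3.** *Let $Q$ be acyclic. For every marked coprime type, $\mathcal M$ has a toral paving, and so does every pivot stratum for every arrow.*

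We use induction on $|m|$, and for fixed $|m|$ on the number of arrows. If there are no arrows, $\mathcal M$ is a point or empty. Otherwise it suffices to treat the pivot strata. The stratum $a=0$ is the moduli space for the quiver without $a$. Sections 3 and 4 treat a pivot stratum $\mathcal P$ on which $a\neq0$.

## 3. Transferring weight along an arrow

Discard the blocks of multiplicity zero. A small perturbation of the weights preserving $\deg m=0$ does not change $\mathcal M$. Since $m_{b_0}=1$, we may therefore assume that for integer vectors $e$,
$$\deg e=0\ \Longrightarrow\ e\in\mathbb Zm. \tag{3.1}$$

Let $M\in\mathcal P$, and put $K=\ker a\subset M_i$ and $I=\operatorname{im}a\subset M_j$. For $t\ge0$, define $M(t)$ by changing two filtrations:
$$M(t)_i^{\ge x}=(K\cap M_i^{\ge x})+M_i^{\ge x+t},\qquad M(t)_j^{\ge x}=M_j^{\ge x}+(I\cap M_j^{\ge x-t}).$$

Choose a basis of $M$ adapted to the filtrations and to $K$ and $I$. Call a basis vector *moving* if it lies in $M_i\setminus K$ or in $I$, and *fixed* otherwise. Passing to $M(t)$ lowers the weights of the moving vectors at $i$ by $t$, and raises those at $j$ by $t$. Both sets have $\operatorname{rk}a$ elements, so $\deg M(t)=0$.

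**Lemma 3.1.** *For every subrepresentation $S$, its degree $\deg_tS$ in $M(t)$ is a continuous nondecreasing function of $t$.*

*Proof.* Let $J$ run over the subsets of the basis for which the Plücker coordinate of $S$ is nonzero. Let $e_J$ count the elements of $J$ in each original block. Let $\delta_J$ be the number of moving elements of $J$ at $j$ minus the number at $i$. Gaussian elimination gives
$$\deg_tS=\min_J\,(\deg e_J+t\,\delta_J). \tag{3.2}$$
Since $S$ projects isomorphically onto the span of $J$, the set $J$ has at least $\dim(S_j\cap I)$ elements in $I$ and at least $\dim(S_i\cap K)$ elements in $K$. Hence
$$\delta_J\ \ge\ \dim(S_j\cap I)-\dim a(S_i)\ \ge\ 0.\qquad∎$$

The spaces at $j$ and at all vertices reachable from $j$ form a subrepresentation. It omits $i$ because $Q$ is acyclic, so its degree grows with slope $\operatorname{rk}a>0$. Only finitely many functions occur in (3.2). Consequently there is a time $0<\tau(M)<\infty$ such that $M(t)$ is stable exactly for $t<\tau(M)$, and is semistable at $t=\tau(M)$. By (3.2),
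$$\tau(M)=-\deg e/\delta\quad\text{for some }0<e<m,\ \ 1\le\delta\le\operatorname{rk}a. \tag{3.3}$$

Thus $\tau(M)$ takes finitely many values. Its level sets stratify $\mathcal P$, because stability is open. Fix a value $\tau$, with level set $Y$. It suffices to pave $Y$.

### The type at time $\tau$

The number $\tau$ is not a difference $\lambda_b-\lambda_{b'}$. Otherwise (3.1) and (3.3) would give $e+\delta(1_b-1_{b'})\in\mathbb Zm$, which contradicts $0<|e|<|m|$.

So at time $\tau$ no moving vector has the same weight as a fixed vector at the same vertex. The blocks of $M(\tau)$ are the moving parts and the fixed parts of the original blocks. The flags of $M(t)$ are constant for $t$ near $\tau$, and $M(\tau)$ inherits the mark. Its type depends only on $\mathcal P$ and $\tau$. Write $m'$ for its multiplicity vector.

For a vector $e$ on the new blocks, let $\bar e$ be its image on the original blocks. Let $\delta(e)$ be the sum of its moving entries at $j$ minus the sum of those at $i$. Its degree at time $t$ is $\deg\bar e+t\delta(e)$. By coprimality,
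$$0<e<m',\quad \deg\bar e+\tau\delta(e)=0\quad\Longrightarrow\quad\delta(e)\ne0. \tag{3.4}$$

Call a filtered representation $N$ of the new type *regular* if $\operatorname{gr}(\ker a)$ is the sum of the fixed blocks at $i$, and $\operatorname{gr}(\operatorname{im}a)$ is the sum of the moving blocks at $j$. Each $M(\tau)$ is regular. The inequality in Lemma 3.1 gives $\delta(S)\ge0$ for all subrepresentations $S$ of a regular $N$. If $N$ is also semistable, (3.4) gives
$$\delta(S)>0\quad\text{for all tight }0\ne S\subsetneq N. \tag{3.5}$$

For small $\epsilon>0$, the weights at time $\tau-\epsilon$ are coprime by (3.4). By (3.5), a regular $N$ is stable for these weights if and only if it is semistable for the weights at time $\tau$. So the marked regular semistable representations form a variety $Z$ with a universal family. It is a pivot stratum for the weights at time $\tau-\epsilon$. Let $Z'\subset Z$ be the closed subset of those that are not stable at time $\tau$.

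**Lemma 3.2.** *The map $Y\to Z'$, $M\mapsto M(\tau)$, is a torsor under a vector bundle.*

*Proof.* Fix $N\in Z'$. Shifting weights back recovers the original filtrations on $K$, $N_i/K$, $I$ and $N_j/I$.

A filtration on $N_j$ inducing the given ones on $I$ and $N_j/I$ is the same as a splitting of $N_j\to N_j/I$ modulo $\operatorname{Hom}^{\ge0}(N_j/I,I)$. Here $\operatorname{Hom}^{\ge x}$ denotes the maps that raise weights by at least $x$. Passing to time $\tau$ takes the same splitting modulo $\operatorname{Hom}^{\ge-\tau}$. The filtrations that produce the given one at time $\tau$ therefore form a torsor under $\operatorname{Hom}^{\ge-\tau}/\operatorname{Hom}^{\ge0}$. The same holds at $i$, with $\operatorname{Hom}(N_i/K,K)$.

For each such choice $M$, the representation $M(\tau-\epsilon)$ is stable. By Lemma 3.1, $M$ is stable and lies in $Y$. All these constructions work in families. ∎

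By (P2) it remains to pave $Z'$.

**Lemma 3.3.** *Consider all proper nonzero tight subrepresentations of all points of $Z'$. Either all of them have multiplicity one in the marked block, or none does.*

*Proof.* Suppose two of them have multiplicity vectors $e$ and $f$, with marked entries $1$ and $0$. The vector $\delta(f)\bar e-\delta(e)\bar f$ has degree zero. By (3.1) it is a multiple of $m$, and the marked entry shows that it equals $\delta(f)m$. Thus $\delta(f)(\bar e-m)=\delta(e)\bar f$. By (3.5), the left side is nonpositive and the right side has a positive entry, a contradiction. ∎

Dualizing reverses the arrows, negates the weights, and replaces subrepresentations by their annihilators. It commutes with $M\mapsto M(t)$ and exchanges the two alternatives of Lemma 3.3. So we may assume:
$$\text{every nonzero tight subrepresentation of a point of }Z'\text{ contains the mark.} \tag{3.6}$$

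## 4. Rebuilding a representation at time $\tau$

In this section all filtered representations use the new blocks and the weights at time $\tau$, with arbitrary multiplicities.

### Enhancements

Number the blocks at $i$ by decreasing weight, followed by those at $j$ by decreasing weight, as $1,\dots,s$. For a filtered representation $X$, this gives a flag
$$0=F_0\subset F_1\subset\dots\subset F_s=X_i\oplus X_j,\qquad F_k/F_{k-1}=\operatorname{gr}_kX.$$
Define $p:X_i\oplus X_j\to X_j$ by $p(x,y)=ax+y$, and put $P_k=p(F_k)$. The numbers $\dim P_k$ are those that define pivot strata.

Let $\Pi$ consist of the moving blocks at $i$ and the fixed blocks at $j$. A representation with multiplicities $m'$ is regular exactly when $\dim P_k/P_{k-1}$ equals $m'_k$ for $k\in\Pi$ and $0$ for $k\notin\Pi$.

An *enhancement* of $X$ is a flag $0=E_0\subset\dots\subset E_s=X_j$ such that
$$P_k\subset E_k\ \text{ for all }k,\qquad E_k=E_{k-1}\ \text{ for }k\notin\Pi .$$
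It plays no role in stability. The map $p$ induces
$$g_X=\bigoplus_{k\in\Pi}g_{X,k},\qquad g_{X,k}:\operatorname{gr}_kX\to E_k/E_{k-1}.$$
Counting dimensions gives
$$\dim\operatorname{coker}g_X-\dim\ker g_X=\delta(X). \tag{4.1}$$

If $X$ has multiplicities $m'$ and $g_X$ is injective, then $g_X$ is bijective. Induction on $k$ then gives $E_k=P_k$, so $X$ is regular. Conversely, a regular $X$ has the enhancement $E=P$, and $g_X$ is bijective. Thus $Z$ parametrizes the marked enhanced semistable representations with multiplicities $m'$ and injective $g$.

Enhancements pass to subrepresentations by intersection and to quotients by image. An exact sequence $0\to A\to A'\to X\to0$ with induced structures gives connecting maps
$$\partial_k:\ker g_{X,k}\to\operatorname{coker}g_{A,k}.$$
If $g_A$ is injective, the snake lemma shows that $g_{A'}$ is injective if and only if all $\partial_k$ are.

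The *numerical data* of an enhanced cyclic pair $(X,\ell)$ consist of:

- its multiplicities;
- its pivot stratum, for the refined type of Lemma 2.2(a);
- the dimensions of the $E_k$ and the ranks of the $g_{X,k}$.

**Lemma 4.1.** *Enhanced cyclic pairs $(X,\ell)$ with fixed numerical data and $\dim X<|m|$ form a variety with a toral paving. If $\ell$ lies in a block of $\Pi$, the same holds with the extra condition $g_X\ell=0$.*

*Proof.* By Lemma 2.2(a) and the induction hypothesis of Proposition 2.3, the underlying cyclic pairs form a variety with a toral paving. Over a cell, the images under $p$ of the steps of the refined flag form a flag of subbundles of $X_j$. Trivialize it by (P2).

Every condition on $E$ depends only on its position relative to this constant flag. Indeed, $\operatorname{rk}g_{X,k}=\dim (P_k+E_{k-1})/E_{k-1}$. For $\ell\in\operatorname{gr}_kX$, the condition $g_X\ell=0$ says that the image of the added step lies in $E_{k-1}$. So $E$ ranges over a fixed locally closed union of Schubert cells. ∎

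### The inductive construction

A *seed* is a marked enhanced semistable representation $A$ with multiplicities at most $m'$ and with $g_A$ injective.

Let $A$ be a family of seeds over a variety $C$. Define $Z(A)$ to be the variety of triples $(c,N,\iota)$, where $c\in C$, $N\in Z$, and $\iota$ identifies $A_c$ with a subrepresentation of $N$ with its induced filtrations, enhancement and mark. It is locally closed in a bundle of linear maps over $C\times Z$.

**Lemma 4.2.** *If $C$ is a cell, then $Z(A)$ has a toral paving.*

*Proof.* We use induction on $|m|-\dim A$. If this is zero, then $Z(A)\cong C$. Otherwise assume $Z(A)\ne\emptyset$.

*Step 1: choosing the next subquotient.* By (3.5) and (4.1), the vector bundle $\operatorname{coker}g_{A,k_0}$ is nonzero for some $k_0\in\Pi$. By (P2), choose a section $u$ of $E_{k_0}A/E_{k_0-1}A$ whose image $\bar u$ in this cokernel vanishes nowhere.

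At a point of $Z(A)$, regard $A$ as a subobject of $N$. Let $\ell$ be the image of $g_N^{-1}(u)$ in $\operatorname{gr}_{k_0}(N/A)$. It is nonzero because $\bar u\neq0$. Put
$$X=\langle\ell\rangle\subset N/A,$$
and let $A'\subset N$ be the preimage of $X$. Then $A'$ is a seed and $g_X\ell=0$. The extension $0\to A\to A'\to X\to0$ satisfies
$$\text{all }\partial_k\text{ are injective},\qquad \partial_{k_0}\ell=\bar u. \tag{4.2}$$

By Lemma 2.2(b) and (P1), the numerical data of $(X,\ell)$ stratify $Z(A)$. Each stratum maps to $C\times D$, where $D$ is the corresponding variety of Lemma 4.1 with $g_X\ell=0$. It suffices to pave the preimage of a cell $B$ of $C\times D$.

*Step 2: the extensions form a vector bundle over $B$.* Regard the space carrying $E$ as a separate space $W$. An enhanced representation then consists of flagged spaces, arbitrary maps for the arrows other than $a$, and a flag-preserving map $p:X_i\oplus X_j\to W$ that is invertible on $X_j$. This invertibility is automatic in an extension.

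Splitting the flagged spaces shows that the extensions of $X$ by $A$ are classified by the cokernel of the usual differential $\mathcal C^0\to\mathcal C^1$, where
$$\mathcal C^0=\bigoplus_{h\in Q_0}\operatorname{Hom}^{\rm fil}(X_h,A_h)\ \oplus\ \operatorname{Hom}^{\rm fil}(W_X,W_A),$$
$$\mathcal C^1=\bigoplus_{(h\to h')\ne a}\operatorname{Hom}(X_h,A_{h'})\ \oplus\ \operatorname{Hom}^{\rm fil}(X_i\oplus X_j,W_A).$$
Here "fil" means flag-preserving.

The kernel consists of the morphisms $f:X\to A$ that respect the enhancements. Such an $f$ satisfies $g_Af\ell=fg_X\ell=0$. Hence $f\ell=0$, and $f=0$ by (2.1). The differential is thus injective on every fibre. Its cokernel $\mathcal E$ is a vector bundle on $B$, and the extensions have no automorphisms. Choosing a complement to $\mathcal C^0$ in $\mathcal C^1$ gives a universal extension over $\mathcal E$.

*Step 3: imposing (4.2).* The connecting maps define a bundle map
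$$\mathcal E\longrightarrow\bigoplus_{k\in\Pi}\operatorname{Hom}(\ker g_{X,k},\operatorname{coker}g_{A,k}).$$
It is induced by the graded components of the last summand of $\mathcal C^1$. These components are arbitrary, so the map is surjective.

Let $B'\subset\mathcal E$ be the locus (4.2). By (P2), $B'$ is a product of $B$, an affine space, and varieties of injective linear maps. The one for $k_0$ has a prescribed first column. By (P3), $B'$ has a toral paving. The universal extension is a family $A'$ of seeds over $B'$.

*Step 4: conclusion.* Step 1 defines a morphism from the part of $Z(A)$ over $B$ to $Z(A')$. Conversely, restrict an embedding $A'\subset N$ to $A$. The equation $\partial_{k_0}\ell=\bar u$ says that $g_N^{-1}(u)$ lies in $\operatorname{gr}_{k_0}A'$ and maps to $\ell$. Since $(X,\ell)$ is cyclic, Step 1 recovers $X$ and $A'$.

The two morphisms are therefore inverse. As $\dim A'>\dim A$, the induction hypothesis applies over each cell of $B'$. ∎

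*End of the proof of Proposition 2.3.* For $N\in Z'$ with mark $v$, let $A=\langle v\rangle$. This is a seed, and $A\ne N$ by (3.6). Stratify $Z'$ by the numerical data of $(A,v)$. Each stratum maps to a variety of seeds, which has a toral paving by Lemma 4.1. The preimage of a cell is $Z(A)$ for the family over that cell, so it has a toral paving by Lemma 4.2. This paves $Z'$, hence $Y$, hence $\mathcal P$. ∎

## 5. Proofs of Theorems A and B

**Proposition 5.1.** *Suppose the underlying graph of $Q$ is a forest. If the dimension vector of a marked coprime type satisfies $(*)$, then $\mathcal M$ has an affine paving.*

*Proof.* Call an arrow *good* if one endpoint has dimension at most one, or if one endpoint is a leaf and the other has dimension at most two.

If there is an arrow, there is a good one. Indeed, suppose all endpoints of arrows have dimension at least two. By $(*)$, an endpoint of dimension at least three is a leaf attached to a vertex of dimension two. If there is no such endpoint, any arrow at a leaf is good.

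Goodness and $(*)$ persist when we lower dimensions, delete other arrows, or dualize. We can therefore run the induction of Proposition 2.3 using only good arrows. Factors $\mathbb G_m$ enter only in Step 3 of Lemma 4.2, and only if $\dim\ker g_X\ge2$. We show that this does not occur on a nonempty stratum.

If it did, (4.1) and (4.2) would give
$$2\le\dim\ker g_X\le\delta(A)\le\operatorname{rk}a .$$
Then $a$ is a good arrow of the second kind and $\delta(A)=\operatorname{rk}a=2$. So $A$ contains the whole of every moving block at $j$, and no part of a moving block at $i$. We will use that a semistable filtered representation supported at one vertex has all its weights zero.

Suppose $i$ is a leaf and $\dim N_j=2$. Then $A_j=N_j$, so $X_j=0$ and $X_i$ is a direct summand of $X$. It has weight zero and contains $\ell$. Cyclicity gives $X=\mathbb C\ell$, a contradiction.

Suppose $j$ is a leaf and $\dim N_i=2$. Then $A_i=0$, so $A_j$ is a direct summand of $A$. It is tight and lies in a single block of multiplicity at least two. So it does not contain the mark, contrary to (3.6). ∎

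*Proof of Theorems A and B.* Smooth models are coprime moduli spaces with a vertex of dimension one [ER, §3], and adding that vertex preserves $(*)$. So it suffices to treat $M_d^\Theta(Q)$. Assume it is nonempty, and delete the vertices with $d_i=0$.

First let $Q$ be a forest. Use one block of weight $\Theta_i$ at each vertex. Theorem A is then a case of Proposition 2.3.

Theorem B follows from Proposition 5.1 once we know that some $d_i=1$. Suppose not. By $(*)$, a vertex of dimension at least three would be isolated or a leaf attached to a vertex of dimension two. Every representation would then decompose. So all $d_i=2$, which contradicts coprimality.

For general $Q$ we use lexicographic induction on $(|d|-|Q_0|,|Q_1|)$. Choose an arrow on a cycle of the underlying graph, counting loops and multiple edges as cycles. Let $\mathbb G_m$ scale this arrow.

The moduli space is projective over the affine quotient, whose coordinate ring is nonnegatively graded by this action. Hence all limits as $t\to0$ exist. Apply Białynicki-Birula's theorem [BB] to a smooth equivariant projective completion. It shows that the attracting sets stratify $M_d^\Theta(Q)$ and are affine space bundles over the fixed components.

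Such a bundle is trivial over a cell $C$. Indeed, its coordinate ring $R$ is nonnegatively graded with $R_0=\mathcal O(C)$. The module $R_+/R_+^2$ has a homogeneous basis by (P2). Lifts of this basis generate $R$ over $R_0$, and they are algebraically independent by dimension.

It remains to pave the fixed components. By [We, Theorem 3.8], as stated in [BF, §3], they are stable moduli spaces for the $\mathbb Z$-cover of $Q$ in which the chosen arrow raises the level by one and the other arrows preserve it. Their dimension vectors sum to $d$ along the fibres of the cover. They inherit coprimality, the existence of an entry one, and $(*)$.

The support of such a dimension vector has at least as many vertices as $Q$. If it has equally many, it has fewer arrows, since the chosen cycle does not lift to a cycle. The induction hypothesis applies. ∎

## 6. Proof of Corollary C

**(1)** Cut the smooth model into tori, with $c_r$ copies of $\mathbb G_m^r$. Its cohomology is pure [ER, Proposition 3.6]. Additivity of the virtual Poincaré polynomial therefore gives
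$$\sum_rc_r(q-1)^r=\sum_kb_kq^k,\qquad b_k=\dim H_c^{2k}.$$
So the disjoint union of $b_k$ copies of $\mathbb A^k$, over all $k$, can be cut into the same tori.

**(2)** We use induction on $|d|$. Fix a nonzero vector $v\in\mathbb C^{d_i}$ at some vertex. Stratify $R_d^{\rm sst}$ by the dimension vector $e$ of $\langle v\rangle$, using Lemma 2.2(b). Stratify further by Schubert cells in the product of Grassmannians of graded subspaces containing $v$.

By (P2), each stratum is a product of an affine space, $R_{d-e}^{\rm sst}$, and the locus $R'_e\subset R_e^{\rm sst}$ on which $v$ is cyclic. This last variety is the bundle of bases extending $v$ over the smooth model $M_{e,i}^\Theta(Q)$ with one framing vector at $i$. It has a toral paving by Theorem A, (P2) and (P3).

**(3)** Write $M=M_d^\Theta(Q)$. For $d_i>0$, the smooth model $M_{d,i}^\Theta(Q)$ is the projectivization of a vector bundle of rank $d_i$ on $M$ [ER, Proposition 3.8]. Theorem A gives
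$$[M]\,(1+\mathbb L+\dots+\mathbb L^{d_i-1})\in\mathbb Z[\mathbb L].$$
Since $\gcd(d_i)=1$, Euclid's algorithm shows that the polynomials $1+x+\dots+x^{d_i-1}$ generate the unit ideal of $\mathbb Z[x]$. Hence $[M]=P(\mathbb L)$ for some $P\in\mathbb Z[x]$.

**(4)** For a smooth projective variety $X$, let $s(X)$ be the generic number of distinct eigenvalues of quantum multiplication by the Euler vector field, with the parameter ranging over Hodge classes. This number is additive in disjoint unions, and $s(\mathrm{pt})=1$. The decomposition theorems of Iritani [Ir] and Iritani–Koto [IK], in the form used in [KKPY, §§4–5], give
$$s(\mathrm{Bl}_TX)=s(X)+(r-1)\,s(T),\qquad s(\mathbb P(V))=r\,s(X).$$
Here $T\subset X$ is smooth of codimension $r$, and $V$ is a vector bundle of rank $r$ on $X$.

By Bittner [Bi], the group $K_0(\mathrm{Var}_{\mathbb C})$ is generated by smooth projective varieties, with relations $[\emptyset]=0$ and $[\mathrm{Bl}_TX]-[E]=[X]-[T]$, where $E$ is the exceptional divisor. So $s$ extends to an additive map $K_0(\mathrm{Var}_{\mathbb C})\to\mathbb Z$; compare [Gy]. From $s(\mathbb P^k)=k+1$ we get $s(\mathbb L^k)=1$.

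By (3), $s(M)=P(1)$. Since $M$ is smooth and projective, $P(t^2)$ is its Poincaré polynomial, so $P(1)=\dim H^*(M)$. Quantum multiplication by the Euler field thus has simple spectrum at a generic point, and the quantum cohomology algebra there is semisimple. ∎

The last argument needs the unlocalized identity in (3). The Harder–Narasimhan recursion inverts $\mathbb L-1$, and $s$ vanishes on all multiples of this class.

## References

- [BB] A. Białynicki-Birula, *Some theorems on actions of algebraic groups*, Ann. of Math. 98 (1973); *Some properties of the decompositions of algebraic varieties determined by actions of a torus*, Bull. Acad. Polon. Sci. 24 (1976).
- [BF] M. Boos, H. Franzen, *Weight spaces and attracting sets for torus actions on quiver moduli*, arXiv:2002.12049.
- [Bi] F. Bittner, *The universal Euler characteristic for varieties of characteristic zero*, Compos. Math. 140 (2004).
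- [De] V. Deodhar, *On some geometric aspects of Bruhat orderings I*, Invent. Math. 79 (1985).
- [ER] J. Engel, M. Reineke, *Smooth models of quiver moduli*, arXiv:0706.4306.
- [GL] S. Gaussent, P. Littelmann, *LS galleries, the path model, and MV cycles*, Duke Math. J. 127 (2005).
- [Gy] Á. Gyenge, *The quantum D-module of product varieties*, arXiv:2509.07407.
- [IK] H. Iritani, Y. Koto, *Quantum cohomology of projective bundles*, arXiv:2307.03696.
- [Ir] H. Iritani, *Quantum cohomology of blowups*, arXiv:2307.13555.
- [Ki] A. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
- [KKPY] L. Katzarkov, M. Kontsevich, T. Pantev, T. Y. Yu, *Birational invariants from Hodge structures and quantum multiplication*, arXiv:2508.05105.
- [KW] R. Kinser, T. Weist, *Tree normal forms for quiver representations*, arXiv:1810.04977.
- [Me] A. Mellit, *Cell decompositions of character varieties*, arXiv:1905.10685.
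- [R1] M. Reineke, *The Harder–Narasimhan system in quantum groups and cohomology of quiver moduli*, Invent. Math. 152 (2003).
- [R2] M. Reineke, *Moduli of representations of quivers*, arXiv:0802.2147.
- [Sc] A. Schofield, *Birational classification of moduli spaces of representations of quivers*, arXiv:math/9911014.
- [Sw] R. Swan, *Projective modules over Laurent polynomial rings*, Trans. Amer. Math. Soc. 237 (1978).
- [We] T. Weist, *Localization in quiver moduli spaces*, Represent. Theory 17 (2013).
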